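# Joint stable limits for graph distance, effective resistance, cut times and loop-erased length of a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a joint functional limit theorem for the graph distance, the effective resistance, the number of cut times and the loop-erased length of simple random walk on $\mathbb Z^d$, for every $d\ge4$. In dimensions four and five, the first three quantities converge, after centering and scaling, to a single spectrally negative stable Lévy process. The loop-erased length converges to the process obtained by independently thinning its jumps, and in dimension four each jump is kept with probability $2/3$. In these two dimensions we also obtain a rate of convergence, the exact variance, and the exact lower tail up to macroscopic deviations.

## 1 Introduction

When a random walk closes a long loop, the intrinsic length of its path drops abruptly. We study how these drops accumulate for four notions of length. Let $S$ be simple random walk on $\mathbb Z^d$. Write $D_n$ and $R_n$ for the graph distance and the effective resistance between $S_0$ and $S_n$ in the graph of edges traversed by time $n$, with unit resistances. Let $Q_n$ be the number of $0\le k<n$ with $S[0,k]\cap S[k+1,n]=\emptyset$. Let $L_n$ be the number of steps of the chronological loop erasure $\mathrm{LE}(S[0,n])$.

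For $d\ge5$ all four quantities grow linearly. For $d=4$ the first three have order $n(\log n)^{-1/2}$ [9, 12], while $L_n$ has order $n(\log n)^{-1/3}$ [10, 11]. Adhikari and Okada [1] proved central limit theorems for $D_n$ and $Q_n$ when $d\ge6$. They also showed that the variances have order $n^{3/2}$ for $d=5$ and equal $n^2(\log n)^{-2+o(1)}$ for $d=4$. Adhikari, Okada and Shiraishi [2] then proved that each of $D_n$ and $R_n$, at a single time, has a stable limit law for $d=4,5$. They asked for the limiting process of the loop-erased length [2, Open Problem 1].

We identify the joint limit of all four processes. Put $\alpha=d/2-1$ and

$$
a_n=\begin{cases}n/\log n,&d=4,\\ n^{2/3},&d=5,\\ \sqrt{n\log n},&d=6,\\ \sqrt n,&d\ge7,\end{cases}
\qquad
\rho(n)=\begin{cases}1/\log n,&d=4,\\ n^{1-\alpha},&d\ge5.\end{cases}
$$

For $d=4$ let $\kappa=1/2$ and $\kappa_L=1/3$. For $d=5,6$, constants $0<\kappa_L<\kappa$ are defined in (3.1). Set $\kappa_D=\kappa_R=\kappa_Q=\kappa$. For $X\in\{D,R,Q,L\}$ and $t\ge0$, define

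$$
Z_n^X(t)=\frac n{a_n}\Big(\frac{X_{\lfloor nt\rfloor}}{\mathbb EX_n}-t\Big)-\mathbf 1_{\{d=4\}}\,\kappa_X\,t\log\log n .
$$

Finally, let

$$
\Psi(\lambda)=\begin{cases}
\int_0^\infty(e^{-i\lambda z}-1+i\lambda z\mathbf 1_{\{z\le1/e\}})\,z^{-2}\,dz,&d=4,\\
\int_0^\infty(e^{-i\lambda z}-1+i\lambda z)\,z^{-5/2}\,dz,&d=5,\\
-\lambda^2/4,&d=6.
\end{cases}
$$

**Theorem 1.1.** *Let $d\in\{4,5,6\}$. Let $Y,Y'$ be independent Lévy processes with $\mathbb Ee^{i\lambda Y(t)}=e^{t\kappa_L\Psi(\lambda)}$ and $\mathbb Ee^{i\lambda Y'(t)}=e^{t(\kappa-\kappa_L)\Psi(\lambda)}$. Then*

$$
(Z_n^D,Z_n^R,Z_n^Q,Z_n^L)\Longrightarrow(Y+Y',\,Y+Y',\,Y+Y',\,Y)
$$

*in the product of four copies of the Skorokhod space on $[0,\infty)$, each with the $J_1$ topology. For $d\ge7$ the same vector converges to a Brownian motion in $\mathbb R^4$, each coordinate of which has positive variance.*

The main theorem of [2] follows on taking $t=1$ and $X=D$ or $R$, and inserting the asymptotics of $\mathbb EX_n$ from [12] when $d=4$. The last coordinate answers the question on loop erasure. In particular, for $d=4$ the fluctuations of $L_n$ are $1$-stable and of order $n(\log n)^{-4/3}$.

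Our second result sharpens the one-time limit. Write $Z^X$ for the limit of $Z_n^X$.

**Theorem 1.2.** *Let $d\in\{4,5\}$ and $X\in\{D,R,Q,L\}$.*

*(i) For some $c>0$,*
$$\sup_x|\mathbb P(Z_n^X(1)\le x)-\mathbb P(Z^X(1)\le x)|=O(\rho(n)^c).$$

*(ii) If $y_n\to\infty$ and $\limsup y_na_n/n<1$, then*
$$\mathbb P(Z_n^X(1)<-y_n)\sim\kappa_X\int_{y_n}^{n/a_n}\Big(1-\frac{za_n}n\Big)\frac{dz}{z^{\alpha+1}}.$$

*(iii) For every $p>\alpha$,*
$$\mathbb E|X_n-\mathbb EX_n|^p\sim\frac{\kappa_X\,\rho(n)\,(\mathbb EX_n)^p}{(p-\alpha)(p-\alpha+1)}.$$

For example, in dimension four,

$$
\operatorname{Var}D_n\sim\frac{(\mathbb ED_n)^2}{4\log n},\qquad \operatorname{Var}L_n\sim\frac{(\mathbb EL_n)^2}{6\log n}.
$$

**Remark 1.3.** By Wilson's algorithm, $\mathrm{LE}(S[0,\infty))$ is the branch from $0$ to infinity in the wired uniform spanning forest. Let $L_n^\infty$ be the tree distance from $0$ to the last vertex of this branch whose final visit occurs by time $n$ (zero if there is none). If $T\le n$ is a cut time of the infinite walk, then $|L_n-L_n^\infty|\le n-T$. Lemmas 2.2 and 2.3 give such a $T$ with $n-T=o(a_n\mathbb EL_n/n)$ with probability tending to one. So this tree distance has the same finite-dimensional limits as $L_n$.

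The thinning has a simple origin. A return to the distant past always reduces $D$, $R$ and $Q$, whereas it reduces $L$ only if the walk meets the loop erasure of its past.

We take from [2] the picture of isolated long loops, each removing the typical cost of the time it spans. The proof in [2] uses blocks shorter than $a_n$ and a coupling with long range percolation. We use blocks much longer than $a_n$. The relevant loops then lie inside single blocks, and the problem becomes one about independent sums. The main work is Proposition 3.3, which describes all four functionals throughout a block of length $m$, outside an event of probability $O(\rho(m)^{1+c})$. The constants $1/2$ and $1/3$ come from non-intersection estimates of Lawler [8], Shiraishi and Watanabe [12], and Lawler, Sun and Wu [11]. No result of [2] is used.

### Open problem

Theorem 1.1 gives $D_n/\mathbb ED_n-R_n/\mathbb ER_n=o_{\mathbb P}(a_n/n)$ for $d=4,5,6$. What are the true order and the limit law of this difference?

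Section 2 contains the known inputs and the moment bounds. Section 3 analyses one block, and Section 4 proves both theorems for $d=4,5$. The Appendix treats $d\ge6$.

## 2 Preliminary estimates and notation

### 2.1 Notation and basic definitions

We extend $S$ to two-sided time. A *loop* is a pair $s<t$ with $S_s=S_t$. Its *length* is $t-s$, and it *covers* the times $s\le k<t$. A time $k\in[a,b)$ is a *cut time of $[a,b]$* if no loop contained in $[a,b]$ covers it.

Let $X[a,b]$ be the functional $X$ of the path $S[a,b]$. Suppressing the dependence on $X$, put

$$
\psi(m)=\frac{\mathbb EX_m}m,\qquad M[a,b]=\max_{a\le s\le t\le b}X[s,t],\qquad \Delta(a,b,b')=X[a,b]+X[b,b']-X[a,b'].
$$

Positive constants $c,C$ may change at each appearance.

We omit integer parts at block endpoints. This is harmless, because $|X_{u+1}-X_u|$ is at most one plus the length of the longest loop ending at $u+1$. Its mean is therefore $O(\log u)$ for $d=4$ and $O(1)$ for $d\ge5$.

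**Lemma 2.1.** *Let $a\le b\le b'$.*

*(a) $Q[a,b]\le X[a,b]\le b-a$.*

*(b) If $b$ is a cut time of $[a,b']$, then $\Delta(a,b,b')=0$.*

*(c) $X[a,b']\le X[a,b]+M[b,b']$, and hence $M[a,b']\le M[a,b]+M[b,b']$. If $X\ne L$, then $\Delta(a,b,b')\ge0$.*

*Proof.* The step taken at a cut time is a bridge separating the past from the future. This gives (a) and (b). Subadditivity is immediate for $Q$. For $D$ and $R$ it follows from the triangle inequality and monotonicity under adding edges.

For $L$, let $x$ be the first vertex of $\mathrm{LE}(S[a,b])$ that belongs to $S[b,b']$, and let $s$ be the last visit to $x$ in $[b,b']$. Then $\mathrm{LE}(S[a,b'])$ consists of the part of $\mathrm{LE}(S[a,b])$ up to $x$, followed by $\mathrm{LE}(S[s,b'])$. ∎

### 2.2 Known estimates

For $d\ge5$, the time $0$ is a cut time of $\mathbb Z$ with positive probability [8]. For $d=4$ we use

$$
\begin{gathered}
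\mathbb E\operatorname{cap}(S[0,u])\le Cu/\log u,\qquad
\mathbb P(S[0,u]\cap S[u+1,\infty)=\emptyset)\ge c(\log u)^{-1/2},\\
\mathbb P\big([u,2u)\text{ contains no cut time of }[0,\infty)\big)\le C/\log u .
\end{gathered}\tag{2.1}
$$

Here $\operatorname{cap}(A)=\sum_{x\in A}\mathbb P^x(S[1,\infty)\cap A=\emptyset)$. See [3] for the first bound and [11, Proposition 2.1, Lemma 2.6] for the others.

Let $W^1,W^2,W^3$ be further independent walks from $0$, and define

$$
\mathcal E(l_1,l_2,l_3)=\{W^1[1,l_1]\cap(W^2[0,l_2]\cup W^3[0,l_3])=\emptyset,\ 0\notin W^2[1,l_2]\}.
$$

With $\zeta=\mathrm{LE}(S[0,l_0])$, define also

$$
\mathcal E^L(l_0,l_1,l_2,l_3)=\{(W^1[1,l_1]\cup W^2[1,l_2])\cap\zeta=\emptyset,\ W^3[0,l_3]\cap\zeta=\{0\}\}.
$$

For $d=4$, [12, Corollary 2.2], which refines [8, Corollary 4.2.5], and [11, Theorem 1.2] state respectively that

$$
\mathbb P(\mathcal E(u,u,u))=\frac{\pi^2}{8\log u}+O((\log u)^{-28/25}),\qquad
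\mathbb P(\mathcal E^L(\infty,u,u,u))\sim\frac{\pi^2}{12\log u}.\tag{2.2}
$$

We need an error term for $\mathcal E^L$ too. Let $\sigma_j$ be the exit time of $S$ from $\{|x|<e^j\}$, and let $\hat p_j=\mathbb P(\mathcal E^L(\sigma_j,\infty,\infty,\infty))$. By [11, Theorem 1.5 and equations (7), (8)], $\hat p_j\sim\pi^2/(24j)$, and there are numbers $h_j$, $c'>0$ and $c\in(0,1)$ with

$$
\hat p_j=\frac{c'}{H_j}(1+O(j^{-c})),\qquad H_j:=\exp\Big(3\sum_{i\le j}h_i\Big),\qquad h_j=\frac8{\pi^2}\hat p_j+O(j^{-1-c}).
$$

Hence $H_j\asymp j$ and $H_j-H_{j-1}=H_j(3h_j+O(j^{-2}))=24c'/\pi^2+O(j^{-c})$. Summing gives

$$
\hat p_j=\frac{\pi^2}{24j}(1+O(j^{-c})).\tag{2.3}
$$

### 2.3 Hitting estimates and cut times

**Lemma 2.2.** *For every finite set $A$ and every $x$,*

$$
\mathbb P^x(S[u,\infty)\cap A\ne\emptyset)\le C\operatorname{cap}(A)\,u^{-\alpha}.\tag{2.4}
$$

*The bound $\operatorname{cap}(S[0,u])\le Cu^\alpha\rho(u)$ holds in expectation, and also outside an event of probability $Ce^{-u^c}$. For $v\ge u\ge2$,*

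$$
\mathbb P([0,v]\text{ contains a loop of length at least }u)\le C(v/u)\rho(u).\tag{2.5}
$$

*Proof.* For (2.4), decompose at the last visit to $A$ and use $\sup_x\mathbb P(S_k=x)\le Ck^{-d/2}$. The capacity bound is deterministic for $d\ge5$. For $d=4$, use subadditivity over blocks of length $\sqrt u$, (2.1) and Hoeffding's inequality. For (2.5), divide $[0,v]$ into blocks of length $u/2$ and apply (2.4) to the trace of each block. ∎

Let $g(b,m)$ be the least $u<m$ such that each of $[b-u,b]$ and $[b,b+u]$ contains a cut time of $[b-2m,b+2m]$. Set $g(b,m)=m$ if there is no such $u$. Define

$$
\Omega(b,m)=M[b-g(b,m),\,b+g(b,m)].
$$

Then

$$
|\Delta(a,b,b')|\le2\Omega(b,m)\tag{2.6}
$$

in each of the following cases:

- $[a,b']\subset[b-m,b+m]$;
- $g(b,m)<m$, and $[a,b']$ contains no loop of length at least $m$.

Indeed, if $g<m$, no loop in $[a,b']$ covers the two cut times $T^-\le b\le T^+$. Lemma 2.1(b) then gives $\Delta(a,b,b')=\Delta(a\vee T^-,b,b'\wedge T^+)$. The first case with $g=m$ is trivial.

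**Lemma 2.3.** *For $2\le u<m$,*
$$\mathbb P(g(b,m)>u)\le C\rho(u)\log(2m/u).$$
*Consequently $\mathbb Eg(b,m)^p\le C_pm^p\rho(m)$ for $p>\alpha-1$.*

*Proof.* Let $q_0(u)$ be the probability that $[0,u)$ contains no cut time of $[-u,2u]$. For $d=4$, (2.1) gives $q_0(u)\le C\rho(u)$.

For $d\ge5$ the same bound is contained in the proof of [1, Lemma 2.1]; here is a short argument. Let $q(u)\ge q_0(u)$ be the probability that $[0,u)$ contains no cut time of $\mathbb Z$. By ergodicity, $q(u)\to0$. Summing (2.5) over dyadic lengths shows that a loop of length at least $u$ meets $[0,4u]$ with probability $O(\rho(u))$. The windows $[-u,2u]$ and $[2u,5u]$ have independent increments, so $q(4u)\le q(u)^2+C\rho(u)$. Iteration gives $q(u)\le C\rho(u)$.

In any dimension, apply the bound on $q_0$ on both sides of $b$. The two resulting times are cut times of $[b-2m,b+2m]$ unless a loop with length in $[u,4m]$ meets $[b-u,b+u]$. By (2.5), each dyadic range of lengths contributes $O(\rho(u))$. The moment bound follows by integration. ∎

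### 2.4 Moment bounds

**Lemma 2.4.**

*(a) For $d\ge5$, $\psi(m)=\xi_X+O(m^{-1/2})$ with $\xi_X>0$. For $d=4$, $\psi(m)\ge c(\log m)^{-1/2}$, and $\psi(m2^{-j})/\psi(m)=1+O_A(\rho(m)^{1/3})$ whenever $1\le2^j\le(\log m)^A$.*

*(b) $\mathbb P(M[0,m]>Cm\psi(m))\le Ce^{-c(\log m)^2}$.*

*(c) $\mathbb E\,\Omega(b,m)^p\le C_p(m\psi(m))^p\rho(m)$ for $p>\alpha-1$.*

*(d) For $d=4,5$ and $p>\alpha$, $\mathbb E|X_m-\mathbb EX_m|^p\le C_p(m\psi(m))^p\rho(m)$. For $d=6$, $\operatorname{Var}X_m\le Cm(\log m)^2$.*

*Proof.* (a) The lower bounds follow from $X\ge Q$. By (2.6),

$$
|\mathbb EX_{a+b}-\mathbb EX_a-\mathbb EX_b|\le4\mathbb Eg(0,a\vee b).\tag{2.7}
$$

For $d\ge5$ this is $O((a+b)^{1/2})$. Hammersley's lemma on almost subadditive sequences shows that $\psi$ converges, and dyadic summation gives the rate. For $d=4$, (2.7) gives $|\psi(m/2)-\psi(m)|\le C/\log m$, which suffices.

For $d\ge5$, parts (b) and (c) now follow from $M[a,b]\le b-a$. So take $d=4$ in these two parts.

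(b) Let $\Gamma$ be the length of the longest subinterval of $[0,h]$ containing no cut time of $[0,h]$. Lemma 2.1(b) gives $M[0,h]\le X_h+2\Gamma+2$. By Lemma 2.3,

$$
\mathbb P(\Gamma>3u)\le C(h/u)\rho(u)\log(2h/u).
$$

Integrating over $u\ge h/\log h$ yields $\mathbb E\Gamma\le Ch(\log\log h)^2/\log h$. Thus $\mathbb EM[0,h]\le Ch\psi(h)$.

Now divide $[0,m]$ into $2^j\asymp(\log m)^3$ blocks of length $h$. Subadditivity of $M$, part (a) and Hoeffding's inequality bound the probability in (b) by $\exp(-c2^j\psi(m)^2)$.

(c) By (a) and (b), outside an event of probability $Ce^{-c(\log m)^2}$ we have $M[b-u,b+u]\le Cu\psi(m)$ for all $u=m2^{-j}\ge m\rho(m)^{1/p}$. In that case $\Omega\le C\psi(m)(g+m\rho(m)^{1/p})$. Apply Lemma 2.3.

(d) We use dyadic decomposition, as in [1, 2]. Write a bar for centering, and let $h=m2^{-j}$ and $1<p\le2$. The terms $\Delta$ created at any one level of bisection are independent. The von Bahr–Esseen inequality [4] therefore gives

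$$
\Big\|\overline X_m-\sum_{i=1}^{m/h}\overline X[(i-1)h,ih]\Big\|_p\le C\sum_{l=h,2h,\dots,m/2}\Big(\frac ml\,\mathbb E\,\Omega(0,l)^p\Big)^{1/p}.\tag{2.8}
$$

The sum over $i$ has norm at most $C(m/h)^{1/p}h$.

Take $h\asymp1$ for $d=5,6$, and $h\asymp m(\log m)^{-2p/(p-1)}$ for $d=4$. If $p>\alpha$, the bounds from (c) on the terms in (2.8) decrease geometrically as $l$ decreases. This proves the claim for $\alpha<p\le2$, and (b) extends it to $p>2$. For $d=6$ and $p=2$, each level contributes $O(\sqrt m)$. ∎

## 3 The one-loop approximation

In this section $d\in\{4,5,6\}$.

### 3.1 Intersection probabilities of two blocks

Let $c_d=(d/2\pi)^{d/2}$. For $d=5,6$ define

$$
\kappa=c_d\,\mathbb P(\mathcal E(\infty,\infty,\infty)),\qquad\kappa_L=c_d\,\mathbb P(\mathcal E^L(\infty,\infty,\infty,\infty)).\tag{3.1}
$$

These are positive by the following *ray argument*, valid for all $d\ge5$. Force the walks to follow distinct coordinate rays for $r$ steps. The expected number of later meetings between different walks, or returns to a fixed bounded set, is $O(r^{4-d})$. This is less than $1$ for large $r$.

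**Lemma 3.1.** *Let $\Lambda=(\log w)^{10}$ if $d=4$, and $\Lambda=\sqrt w$ otherwise. Uniformly over $l_i\in[w/\Lambda,w]$,*

$$
c_d\,\mathbb P(\mathcal E(l_1,l_2,l_3))=\kappa\,w^{\alpha-1}\rho(w)\,(1+O(\rho(w)^c)).
$$

*The same holds for $\mathcal E^L(l_0,\dots,l_3)$ with $\kappa_L$ in place of $\kappa$.*

*Proof.* The last-visit construction of loop erasure has the following consequence:

$(*)$ If $S[0,v_1]\cap S[v_2,\infty)=\emptyset$, then $\mathrm{LE}(S[0,l])\setminus S[v_1,\infty)$ is the same for all $l\in[v_2,\infty]$.

Let $d=5,6$. By $(*)$, the events agree with their infinite versions unless one of the following happens:

- $W^2$ returns to $0$ after time $\sqrt w$;
- $S[0,w^{1/4}]$ meets $S[\sqrt w,\infty)$;
- two different walks meet, with one of the two times at least $w^{1/4}$.

A first moment bound shows that these have probability $O(w^{-c})$.

Let $d=4$. For $\mathcal E$, use (2.2) and monotonicity. For $\mathcal E^L$, put $v=w/\Lambda^3$ and $v'=w/\Lambda^6$. By (2.4), outside an event of probability $O(1/\Lambda)$ we have, for both $u\in\{v,v'\}$ and all $i$,

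$$
S[\Lambda u,\infty)\cap W^i[0,u]=S[\Lambda^2u,\infty)\cap S[0,\Lambda u]=W^i[\Lambda^2w,\infty)\cap S[0,\Lambda w]=\emptyset .
$$

Then $(*)$ gives, simultaneously for all $l_0\in[w/\Lambda,\Lambda w]$ and $l_1,l_2,l_3\in[w/\Lambda,\infty]$,

$$
\mathcal E^L(l_0,l_1,l_2,l_3)\subset\mathcal E^L(\infty,v,v,v)\subset F:=\mathcal E^L(v/2,v',v',v').
$$

Off the same exceptional event, $F$ coincides with $\mathcal E^L(\infty,v',v',v')$. Hence $\mathbb P(F)\le C/\log w$ by (2.2).

If the middle event occurs and the first does not, then some $W^i[v,\Lambda^2w]$ meets $S[0,\Lambda w]$. So for some $u=2^rv\le\Lambda^2w$, either $W^i[u,\infty)$ meets $S[0,2u]$, or $S[u,\infty)$ meets $W^i[0,2u]$.

Condition on the first $u/2$ steps of the walk that hits after time $u$, and on all of the other three walks. This determines $F$. By Lemma 2.2, the conditional probability of the hit is $O(1/\log w)$, apart from an event of probability $Ce^{-u^c}$. There are $O(\log\log w)$ choices of $u$.

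Thus all the events $\mathcal E^L(l_0,\dots,l_3)$ in the above range coincide outside one event of probability $O(\log\log w/(\log w)^2)$. Take $j=\lfloor\frac12\log w\rfloor$. Then $\sigma_j\in[w/\Lambda,\Lambda w]$ with probability $1-O(1/\Lambda)$, and (2.3) completes the proof. ∎

**Lemma 3.2.** *Fix $\beta>0$. Let $I=[0,w]$ and $J=[w+r,2w+r]$, where $r/w\ge c\rho(w)^{-\beta}$. Then*

$$
\mathbb P(S(I)\cap S(J)\ne\emptyset)=\kappa\,\rho(w)(w/r)^{\alpha+1}(1+O(\rho(w)^{c})).
$$

*The same holds with $\mathrm{LE}(S(I))$ and $\kappa_L$ in place of $S(I)$ and $\kappa$. Moreover, $\kappa_L<\kappa$.*

*Proof.* For $0\le s,t\le w$ put $\gamma_s=S_s-S_w$ and $\gamma'_t=S_{w+r+t}-S_{w+r}$. The two events say that the independent increment $S_{w+r}-S_w$ belongs to the difference set $H=\gamma-\gamma'$ or $H^L=\mathrm{LE}(\gamma)-\gamma'$, respectively. We count these sets by the first-intersection decompositions of [8, 11].

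For $x\in H$, let $s$ be the first time at which $\gamma$ lies in $x+\gamma'$. Let $t$ be the last visit of $x+\gamma'$ to $\gamma_s$. Then $x=\gamma_s-\gamma'_t$, and a given pair $(s,t)$ arises with probability $\mathbb P(\mathcal E(s,w-t,t))$.

For $x\in H^L$, take the first vertex of $\mathrm{LE}(\gamma)$ lying in $x+\gamma'$. Let $s$ and $t$ be the last visits to it by $\gamma$ and by $x+\gamma'$. With $x=\gamma_s-\gamma'_t$, the pair $(s,t)$ arises exactly when:

- $\gamma(s,w]$ and $x+\gamma'(t,w]$ avoid $\mathrm{LE}(\gamma[0,s])$;
- $x+\gamma'[0,t]$ meets $\mathrm{LE}(\gamma[0,s])$ only at $\gamma_s$.

By reversibility of loop erasure [8, Lemma 7.2.1], the set $\mathrm{LE}(\gamma[0,s])-\gamma_s$ has the law of $\mathrm{LE}(S[0,s])$. So this pair arises with probability $\mathbb P(\mathcal E^L(s,w-s,w-t,t))$.

The parity of $x$ is that of $w-s+t$. Lemma 3.1 covers all but $O(w^2/\Lambda)$ pairs. Hence the expected number of points of $H$ of either given parity is

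$$
(2c_d)^{-1}\kappa\,w^{\alpha+1}\rho(w)(1+O(\rho(w)^c)),
$$

and similarly for $H^L$.

For $x$ of the correct parity, the local central limit theorem gives $\mathbb P(S_r=x)=2c_dr^{-d/2}(1+O((1+|x|^2)/r))$. All $x\in H$ satisfy $|x|^2\le\sqrt{wr}$, except with probability $Ce^{-c\sqrt{r/w}}$. Since $|H|\le(w+1)^2$, both asymptotic formulas follow.

It remains to check $\kappa_L<\kappa$ for $d=5,6$. Suppose that $\gamma_{s-1}=\gamma_{s+1}$, and that $(s,t)$ is the only pair of times at which $\gamma$ and $x+\gamma'$ meet, where $x=\gamma_s-\gamma'_t$. Then $x\in H\setminus H^L$. By the ray argument this has probability at least $c$, uniformly over $0<s,t<w$. Therefore $\mathbb E|H\setminus H^L|\ge cw^2$. ∎

### 3.2 The path of the functionals inside a block

Fix a small $\beta>0$ and write $\rho=\rho(m)$ and $\psi=\psi(m)$. Let $\eta\in[\rho^\beta,2\rho^\beta)$ be a power of $1/2$, and put

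$$
k=\eta^{-2},\qquad w=m/k,\qquad I_i=[(i-1)w,iw],\qquad x_{ij}=(j-i)/k .
$$

Let $\mathcal P$ be the set of pairs $1\le i<j\le k$ with $x_{ij}\ge\eta$. For $(i,j)\in\mathcal P$ define

$$
A_{ij}=\{S(I_i)\cap S(I_j)\ne\emptyset\},\qquad A^L_{ij}=\{\mathrm{LE}(S(I_i))\cap S(I_j)\ne\emptyset\}\subset A_{ij}.
$$

Set $A^X_{ij}=A_{ij}$ for $X\ne L$. Lemma 3.2 gives

$$
\mathbb P(A_{ij}^X)=\kappa_X\,\rho\,k^{-2}x_{ij}^{-\alpha-1}(1+O(\rho^c)).\tag{3.2}
$$

**Proposition 3.3.** *If $\beta$ is small enough, there is an event $\mathcal G$ with*

$$
\mathbb P(\mathcal G^c)+\sum_{(i,j)\in\mathcal P}\mathbb P(A_{ij}\cap\mathcal G^c)\le C\eta^3\rho\tag{3.3}
$$

*on which at most one $A_{ij}$ occurs, and the following holds for each $X$. If $A^X_{ij}$ occurs, there is a time $\tau_X$ in the interior of $I_j$ such that*

$$
X[a,b]/\psi=b-a-m\,x_{ij}\mathbf 1_{\{a<iw,\ b\ge\tau_X\}}+O(\eta m)\tag{3.4}
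$$

*for all $0\le a\le b\le m$ with $a$ a multiple of $w$. If no $A^X_{ij}$ occurs, then (3.4) holds without the indicator term.*

*Proof.* Put $\varepsilon=\eta^7$ and $h=\varepsilon m$. Call a loop *long* if it lies in $[0,m]$ and has length at least $h$. Call a time *free* if no loop of length less than $h$ covers it. Powers $\eta^{-C}$ below have $C$ independent of $\beta$.

*Step 1: long loops form one cluster.* Let $\mathcal G_1$ be the event that any two long loops $(s,t)$ and $(s',t')$ satisfy $|s-s'|<h$ and $|t-t'|<h$.

Suppose $t'\ge t+h$, and choose a multiple $v$ of $h/2$ in $[t'-h,t'-h/2]$. Then $[0,v]$ contains a long loop, and $S[v+h/2,\infty)$ meets $S[0,v]$. Condition on $S[0,v]$, apply Lemma 2.2, and sum over $v$. Time reversal handles the starting points. We obtain

$$
\mathbb P(\mathcal G_1^c)\le C\eta^{-C}\rho^2 .
$$

*Step 2: intervals without long loops have their typical cost.* Call $l\in\{1,\dots,m/h\}$ *bad* if $g(lh,h)=h$, or if for some $X$

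$$
\Omega(lh,h)>\varepsilon h\psi\quad\text{or}\quad|X[(l-1)h,lh]-h\psi|>\varepsilon h\psi .
$$

For small $\beta$, Lemma 2.4(a) gives $\psi(h)=\psi\,(1+o(\varepsilon))$. By Lemmas 2.3 and 2.4 and Chebyshev's inequality, each index is bad with probability at most $C\eta^{-C}\rho^{9/10}$. Indices at distance at least $4$ are bad independently.

Let $\mathcal G_2$ be the event that all bad indices lie among four consecutive ones, and that $M[(l-1)h,lh]\le Ch\psi$ for all $l$ and $X$. For small $\beta$,

$$
\mathbb P(\mathcal G_1^c\cup\mathcal G_2^c)\le C\rho^{3/2}.
$$

On $\mathcal G_2$, every subinterval of $[0,m]$ of length $8h$ contains a free time. Moreover,

$$
X[a,b]=\psi\,(b-a+O(h))\quad\text{if }[a,b]\subset[0,m]\text{ contains no long loop.}\tag{3.5}
$$

To see this, split $[a,b]$ at all points $lh$ with $l$ not bad. By (2.6), the total error is at most $2\varepsilon h\psi\cdot m/h=2h\psi$. The resulting pieces are blocks of cost $h\psi(1+O(\varepsilon))$, except for boundedly many pieces of length $O(h)$, whose cost is $O(h\psi)$.

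*Step 3: the cluster avoids the grid.* Let $\mathcal G_3$ be the event that no loop in $[0,m]$ of length at least $\eta m/2$ has an endpoint within $20h$ of a multiple of $w$. By Lemma 2.2 and time reversal,

$$
\mathbb P(\mathcal G_3^c)\le Ck\,h^\alpha\rho(h)(\eta m)^{-\alpha}\le Ck\varepsilon\eta^{-\alpha}\rho\le C\eta^3\rho .
$$

Put $\mathcal G=\mathcal G_1\cap\mathcal G_2\cap\mathcal G_3$. At most four of the $A_{ij}$ occur on $\mathcal G_1$. So the left side of (3.3) is at most $Ck^2\rho^{3/2}+5\mathbb P(\mathcal G_3^c)$, which proves (3.3) for small $\beta$.

*Step 4: general bounds on $\mathcal G$.* If there is no long loop, (3.5) gives the result. Otherwise let $(\sigma,\tau)$ be a long loop with $\tau$ minimal. Every long loop starts in $(\sigma-h,\sigma+h)$ and ends in $[\tau,\tau+h)$.

Choose free times $T_1\in[\sigma-10h,\sigma-h]$ and $T_2\in[\tau+h,\tau+10h]$, omitting either one if its interval leaves $[0,m]$. They are cut times of $[0,m]$. Cutting there and using (3.5) gives

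$$
X[a,b]\ge\psi\,\big(|[a,b]\setminus[\sigma,\tau]|-Ch\big).\tag{3.6}
$$

Neither $[0,\sigma-h]$ nor $[\sigma+h,m]$ contains a long loop. Subadditivity of $M$ and (3.5) therefore give

$$
M[a,b]\le\psi\,(b-a+Ch).\tag{3.7}
$$

If no $A_{ij}$ occurs, then $\tau-\sigma\le2\eta m$, and these two bounds prove the claim.

Now suppose $A_{ij}$ occurs. By $\mathcal G_1\cap\mathcal G_3$, the times $\sigma$ and $\tau$ lie in $I_i$ and $I_j$, at distance at least $19h$ from their ends. In particular, the pair $(i,j)$ is unique. If $a\ge iw$ or $b<\tau$, then $[a,b]$ contains no long loop. We may therefore assume $a\le(i-1)w$ and $b\ge\tau$.

For $X\ne L$ take $\tau_X=\tau$. Since $X[\sigma,\tau]=0$, subadditivity gives $X[a,b]\le X[a,\sigma]+X[\tau,b]$. Together with (3.6) and (3.7), this proves (3.4).

*Step 5: loop erasure.* Choose a free time $T'\in[\sigma+h,\sigma+10h]$ and let $\zeta=\mathrm{LE}(S[T_1+1,T'])$. Both $T_1$ and $T'$ are cut times of $[0,iw]$. Hence $\mathrm{LE}(S[a,T'])$ and $\mathrm{LE}(S(I_i))$ each meet $S(T_1,T']$ exactly in $\zeta$.

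Any loop in $[0,m]$ that covers $T'$ is long, and so is any loop from $I_i$ to $I_j$. All such loops start in $(T_1,T']$ and end in $[\tau,\tau+h)$. Consequently $A^L_{ij}$ occurs if and only if $S(T',m]$ meets $\zeta$. Let $\tau_L$ be the first such hitting time, or $\infty$ if there is none. It is also the first time in $(T',m]$ at which the walk hits $\mathrm{LE}(S[a,T'])$.

If $b<\tau_L$, then $L[a,b]=L[a,T']+L[T',b]$, and (3.5) applies to both terms. If $b\ge\tau_L$, then $\mathrm{LE}(S[a,\tau_L])$ is an initial segment of $\mathrm{LE}(S[a,T'])$. Lemma 2.1(c) gives

$$
L[a,b]\le L[a,T']+M[\tau_L,b].
$$

By (3.7), this matches the lower bound (3.6) up to $O(h\psi)$. ∎

### 3.3 The law of the block cost

Order the coordinates as $D,R,Q,L$, and put $\mathbf v_1=(1,1,1,1)$ and $\mathbf v_0=(1,1,1,0)$. Let $V_m\in\mathbb R^4$ have coordinates $1-X_m/\mathbb EX_m$.

**Corollary 3.4.** *Let $d=4,5$. Uniformly over $C^1$ functions $f:\mathbb R^4\to\mathbb C$ with $f(0)=0$ and $|\nabla f(v)|\le|v|$,*

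$$
\frac{\mathbb Ef(V_m)}{\rho(m)}=\int_0^1\big[\kappa_Lf(x\mathbf v_1)+(\kappa-\kappa_L)f(x\mathbf v_0)\big]\frac{1-x}{x^{\alpha+1}}\,dx+O(\rho(m)^c).\tag{3.8}
$$

*For $d=4$ we also have*

$$
\frac{\psi(m/2)}{\psi(m)}=1+\frac{\kappa_X\log2}{\log m}+O((\log m)^{-1-c}).\tag{3.9}
$$

For $X=D,R$, formula (3.9) is due to Shiraishi and Watanabe [12].

*Proof.* By (3.3) and Lemma 2.4(b), the event $\mathcal G^c$ contributes $O(\eta^3\rho)$ to $\mathbb Ef(V_m)$. On $\mathcal G$ with no $A_{ij}$ we have $|V_m|\le C\eta$. By Lemma 2.4(d), this part contributes at most $C\eta^{1/4}\mathbb E|V_m|^{7/4}\le C\eta^{1/4}\rho$.

On $\mathcal G\cap A^L_{ij}$ we have $V_m=x_{ij}\mathbf v_1+O(\eta)$. On $\mathcal G\cap A_{ij}\setminus A^L_{ij}$ the same holds with $\mathbf v_0$. Dropping the error changes $f$ by $O(\eta x_{ij})$, and by (3.2) it changes the expectation by $O(\eta^{1/2}\rho)$. There are $k(1-x)$ pairs with $x_{ij}=x$. Thus (3.2) and (3.3) leave a Riemann sum of mesh $\eta^2$ over $[\eta,1]$, which gives (3.8).

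For (3.9), let $B=\Delta(0,m/2,m)/(m\psi)$, so that $\mathbb EB=\psi(m/2)/\psi(m)-1$. On $\mathcal G$ we have $B=x_{ij}+O(\eta)$ if $A^X_{ij}$ occurs with $i\le k/2<j$, and $B=O(\eta)$ otherwise. The latter case contributes at most $C\eta^{1/4}\mathbb E|B|^{3/4}\le C\eta^{1/4}\rho$, by (2.6) and Lemma 2.4(c). The event $\mathcal G^c$ is handled as before. There are $k\min(x,1-x)$ pairs with $i\le k/2<j$ and $x_{ij}=x$. Hence

$$
\mathbb EB=\kappa_X\rho\int_0^1\frac{\min(x,1-x)}x\,dx+O(\rho^{1+c})=\kappa_X\rho\log2+O(\rho^{1+c}).\qquad∎
$$

## 4 Proof of the main theorems in dimensions four and five

### 4.1 Coarse graining and characteristic functions

We include a parameter $y=y_n\ge1$ with $ya_n/n\to0$, which will be used for the tails. Fix a sufficiently small $\delta>0$. Choose $K=K_n\to\infty$ with $K\le\rho(n)^{-\delta}$, in such a way that

$$
m=Kya_n=n/N,\qquad N\in\{1,2,4,\dots\}.
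$$

The definition of $a_n$ gives

$$
y^\alpha N\rho(m)=K^{-\alpha}(1+O(\rho(n)^{1/2})).\tag{4.1}
$$

Since $\rho(m)\le C\rho(n)^{2/3}$, taking $\delta$ small makes each of the errors $\rho(m)^c$ and $\eta$ from Section 3 at most $CK^{-5}$.

Let $U_1,U_2,\dots$ be the i.i.d. centered vectors with coordinates

$$
U_i^X=\frac{X[(i-1)m,im]-m\psi(m)}{ya_n\psi(m)}.
$$

Thus $U_1=-KV_m$. Put $\Phi(\theta)=\kappa_L\Psi(\theta\cdot\mathbf v_1)+(\kappa-\kappa_L)\Psi(\theta\cdot\mathbf v_0)$. This is the characteristic exponent of the limit in Theorem 1.1.

**Lemma 4.1.** *For $\theta\in\mathbb R^4$,*

$$
y^\alpha N(\mathbb Ee^{i\theta\cdot U_1}-1)=\Phi(\theta)+i\mathbf 1_{\{d=4\}}\log K\sum_X\kappa_X\theta_X+O\big((|\theta|^{1/2}+|\theta|^2)K^{-1/2}\big).
$$

*Also $y^\alpha N|\mathbb Ee^{i\theta\cdot U_1}-1|^2\le C|\theta|^4/K$.*

*Proof.* Apply (3.8) to $f(v)=(K|\theta|)^{-2}(e^{-iK\theta\cdot v}-1+iK\theta\cdot v)$, use (4.1), and substitute $z=Kx$. Up to an admissible error, the left side is $\kappa_L\Psi_K(\theta\cdot\mathbf v_1)+(\kappa-\kappa_L)\Psi_K(\theta\cdot\mathbf v_0)$, where

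$$
\Psi_K(\lambda)=\int_0^K(e^{-i\lambda z}-1+i\lambda z)(1-z/K)\,z^{-\alpha-1}dz .
$$

In both dimensions, the full integrand defining $\Psi$ is $O(\lambda^2z^{1-\alpha})$ for $z\le1/e$, and $O((|\lambda|^{1/2}+|\lambda|)z^{-3/2})$ for $z>1/e$. Inserting the factor $(1-z/K)_+$ therefore changes $\Psi$ by $O((|\lambda|^{1/2}+\lambda^2)K^{-1/2})$. For $d=4$ there remains the term

$$
i\lambda\int_{1/e}^K(1-z/K)\frac{dz}z=i\lambda(\log K+O(1/K)).
$$

This proves the first assertion. The second follows from (4.1) and $|\mathbb Ee^{i\theta\cdot U_1}-1|\le C|\theta|^2K^2\rho(m)$. ∎

For $u\ge0$ and $j=\lfloor u/m\rfloor$, let

$$
\widehat X_u=\sum_{i=1}^jX[(i-1)m,im]+X[jm,u].
$$

**Lemma 4.2.** *For each fixed $T\ge1$,*

$$
\mathbb E\Big[1\wedge\max_{u\le Tn}\Big|\frac{X_u-\widehat X_u}{ya_n\psi(m)}\Big|^{3/4}\Big]\le C_TK^{-1/4}y^{-\alpha}.
$$

*Proof.* By (2.5) and Lemma 2.3, outside an event of probability $C_TN\rho(m)$, the interval $[0,Tn]$ contains no loop of length at least $m$, and $g(im,m)<m$ for all $i\le TN$. Telescoping and (2.6) then give $|X_u-\widehat X_u|\le2\sum_{i\le TN}\Omega(im,m)$. By subadditivity of $x^{3/4}$ and Lemma 2.4(c), the expectation is at most $C_TNK^{3/4}\rho(m)$. Now use (4.1). ∎

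Finally we compare the centerings. For $d=4$, multiplying (3.9) over the dyadic scales between $m$ and $n$ gives

$$
(\log n)\Big(\frac{\psi(m)}{\psi(n)}-1\Big)=\kappa_X\big(\log\log n-\log(Ky)\big)+O(\rho(n)^c).
$$

For $d=5$, Lemma 2.4(a) gives $n^{1/3}(\psi(m)/\psi(n)-1)=O(K^{-1/2})$. In both cases $\psi(m)/\psi(n)=1+O(1/K)$, and

$$
Z_n^X(t)=\frac{\psi(m)}{\psi(n)}\cdot\frac{X_{nt}-nt\psi(m)}{a_n\psi(m)}-\mathbf 1_{\{d=4\}}\kappa_Xt\log(Ky)+O(tK^{-1/2}),\tag{4.2}
$$

where the error is deterministic.

### 4.2 Proof of Theorem 1.1

Take $y=1$ and $K\in(\frac12\rho(n)^{-\delta},\rho(n)^{-\delta}]$. Define the $\mathbb R^4$-valued step process $\Sigma_n$ by

$$
\Sigma_n^X(t)=\sum_{i\le Nt}\Big(U_i^X-\mathbf 1_{\{d=4\}}\frac{\kappa_X\log K}N\Big).
$$

Since $|z^N-e^{N(z-1)}|\le CN|z-1|^2$ for $|z|\le1$, Lemma 4.1 gives

$$
|\mathbb Ee^{i\theta\cdot\Sigma_n(1)}-e^{\Phi(\theta)}|\le C(|\theta|^{1/2}+|\theta|^4)K^{-1/2}.\tag{4.3}
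$$

For triangular arrays with i.i.d. entries in each row, convergence of the row sums implies $J_1$ convergence of the partial sums to the associated Lévy process [7, Theorem 16.14]. Thus $\Sigma_n$ converges to the claimed limit.

It remains to control the times inside the blocks. Fix an integer $T$. By (3.3) and (4.1), with probability tending to one Proposition 3.3 applies to all of the first $TN$ blocks. Fix $X$. Let $\tau_i\in((i-1)m,im]$ be the time $\tau_X$ of block $i$ if one of its events $A^X$ occurs, and let $\tau_i=im$ otherwise. Put $\tau_0=0$. By (3.4),

$$
\frac{\widehat X_u-u\psi(m)}{a_n\psi(m)}=\sum_{l\le i}U^X_l+O(K\eta),\qquad\tau_i\le u<\tau_{i+1}.
$$

Only the block containing $u$ is approximated here, so the errors do not accumulate.

Let $\phi$ be the increasing piecewise linear time change with $\phi(i/N)=\tau_i/n$. Then $|\phi(t)-t|\le1/N$. We have $K\eta\to0$ and $(\log K)/N\to0$. Lemma 4.2, (4.2) and tightness of $\Sigma_n$ therefore show that

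$$
\sup_{t<T}|Z_n^X(\phi(t))-\Sigma_n^X(t)|\to0\quad\text{in probability.}
$$

So the $J_1$ distance between $Z_n^X$ and $\Sigma_n^X$ tends to zero in probability for each $X$. This proves the joint convergence. ∎

### 4.3 Proof of Theorem 1.2

(i) Keep the parameters of Section 4.2. The stable limit has a bounded density and tails $O(1/|x|)$. Esseen's smoothing inequality [5], applied to (4.3) on $|\theta|\le K^{1/10}$, bounds the Kolmogorov distance between $\Sigma_n^X(1)$ and $Z^X(1)$ by $CK^{-1/10}$.

By Lemma 4.2, $|X_n-\widehat X_n|\le K^{-1/6}a_n\psi(m)$ except with probability $CK^{-1/8}$. Together with (4.2), this gives Kolmogorov distance $O(K^{-c})$ between $Z_n^X(1)$ and $Z^X(1)$.

(iii) By (3.8), the measures $\rho(n)^{-1}\mathbb P(V_n^X\in\cdot)$ converge vaguely on $\mathbb R\setminus\{0\}$ to

$$
\kappa_X(1-x)x^{-\alpha-1}\mathbf 1_{(0,1)}(x)\,dx.\tag{4.4}
$$

Apply Lemma 2.4(d) with one exponent in $(\alpha,p)$ and one above $p$. This shows that small neighborhoods of $0$ and of infinity contribute uniformly little to their $p$th absolute moments. Integrating $x^p$ against (4.4) gives the result.

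(ii) Passing to subsequences, assume $y_na_n/n\to x_0\in[0,1)$. If $x_0>0$, the event in question is $\{V_n^X>x_0+o(1)\}$. Since $(a_n/n)^\alpha=\rho(n)$, the claim follows from (4.4) and the moment bound.

If $x_0=0$, use Section 4.1 with $y=y_n$ and with $K\to\infty$ slowly enough. Sum $J=\lfloor y^\alpha\rfloor$ independent copies of $Z_n^X(1)/y$. By Lemma 4.2, the total error from replacing $X_n$ by $\widehat X_n$ in all copies tends to zero in probability. By (4.2), what remains is a deterministic shift of $1+o(1)$ times a sum of $JN$ independent copies of $U_1^X$. By Lemma 4.1, after a suitable centering it converges to the law with exponent $\kappa_X\Psi$.

The array of copies of $Z_n^X(1)/y$ is infinitesimal, because $Z_n^X(1)$ is tight and $y\to\infty$. For such an array, convergence of the centered row sums forces the summed tails to converge to the tails of the Lévy measure [6, §25]. Hence

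$$
J\,\mathbb P(Z_n^X(1)<-y)\to\kappa_X/\alpha.
$$

The integral in (ii) is asymptotic to $y^{-\alpha}/\alpha$, so the proof is complete. ∎

## Appendix

We prove Theorem 1.1 for $d\ge6$. Fix $\theta\in\mathbb R^4$, let $F=\sum_X\theta_XX/\xi_X$, and put $v(m)=\operatorname{Var}F_m$. In this appendix $\Delta$ refers to $F$. Lemma 2.3 gives, for $\Omega=\Omega(0,m)$,

$$
\mathbb E\Omega\le C(\log m)^2,\qquad\mathbb E\Omega^{3/2}\le Cm^{1/2},\qquad\mathbb E\Omega^2\le\begin{cases}Cm,&d=6,\\ Cm^{1/2},&d\ge7.\end{cases}\tag{A.1}
$$

**Lemma A.1.** *For $d=6$, $v(m)\sim\sigma^2m\log m$ when*
$$\sigma^2:=\kappa_L(\theta\cdot\mathbf v_1)^2+(\kappa-\kappa_L)(\theta\cdot\mathbf v_0)^2$$
*is positive, and $v(m)=o(m\log m)$ otherwise. For $d\ge7$, $v(m)/m$ converges, and the limit is positive when $\theta$ is a coordinate vector.*

*Proof.* Let $d=6$. Write $\Delta=\Delta(0,m/2,m)$, and let $B$ be the centered version of $F[0,m/2]+F[m/2,m]$. Then

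$$
v(m)-2v(m/2)=\mathbb E\Delta^2-(\mathbb E\Delta)^2-2\mathbb E[\Delta B].
$$

On the event $\mathcal G$ of Proposition 3.3, we have $B=O(\eta m)$ if some $A_{ij}$ with $i\le k/2<j$ occurs, and $\Delta=O(\eta m)$ otherwise. Split according to whether $|B|\le\eta^{1/2}m$. By (3.3), (A.1) and Lemma 2.4(d),

$$
\mathbb E|\Delta B|\le C\eta^3m+\eta^{1/2}m\,\mathbb E|\Delta|+C\eta^{1/2}\,\mathbb EB^2=o(m).
$$

Likewise $\mathbb E[\Delta^2;|\Delta|\le C\eta m]=o(m)$. As in Corollary 3.4, (3.2)–(3.4) now give

$$
\mathbb E\Delta^2=\sigma^2m\int_0^1x^2\min(x,1-x)\,x^{-3}dx+o(m)=\sigma^2m\log2+o(m).
$$

Summing over dyadic scales proves the assertion for $d=6$.

Let $d\ge7$. By (2.8) and (A.1), $v(m)\le Cm$. Cauchy–Schwarz then gives $|v(a+b)-v(a)-v(b)|\le C(a+b)^{3/4}$. As in [1], Hammersley's lemma shows that $v(m)/m$ converges.

For positivity, call a window $[9l,9l+9]\subset[0,m]$ *switchable* if $9l$ and $9l+8$ are cut times of $[0,m]$, and $S[9l+1,9l+8]$ follows one of the patterns

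$$
\mathtt{abababcd},\qquad\mathtt{abcbadad},
$$

where $\mathtt a,\mathtt b,\mathtt c,\mathtt d$ are the corners of a unit square in cyclic order. The two patterns have the same endpoints and the same vertex set. Exchanging them therefore preserves the set of switchable windows, and it changes each $X_m$ by exactly $2$.

Given the path up to these exchanges, the choices of pattern are independent and fair. So $\operatorname{Var}X_m$ is at least the expected number of switchable windows. This is at least $cm$ by the ray argument. ∎

*Proof of Theorem 1.1 for $d\ge6$.* By (2.7) and Lemma 2.3, $\mathbb EX_n=\xi_Xn+O((\log n)^2)$. In view of Brownian scaling, we may therefore take $n$ to be a power of two. Choose a power of two $m$ of order $\sqrt n(\log n)^{1/4}$ if $d=6$, and of order $n^{9/20}$ if $d\ge7$. With $N=n/m$, we have $m=o(a_n)$ and $N\rho(m)\to0$.

The block costs are $O(m)$, so Lindeberg's condition holds. Their centered partial sums, divided by $\xi_Xa_n$, converge jointly to a Brownian motion whose variance in direction $\theta$ is $\lim Nv(m)/a_n^2$. For $d=6$ this equals $\sigma^2/2$, as required.

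With probability tending to one, $[0,Tn]$ contains no loop of length at least $m$, and $g(im,m)<m$ for all $i\le TN$. On this event,

$$
F_{jm}=\sum_{i\le j}F[(i-1)m,im]-\sum_{i<j}\Delta_i,\qquad\Delta_i=\Delta((i-1)m,im,(i+1)m),
$$

and $|F_u-F_{jm}|\le Cm$ for $jm\le u\le(j+1)m$.

The $\Delta_i$ with indices of a given parity are i.i.d., and $N\mathbb E\Delta_1^2=o(a_n^2)$ by (A.1). Kolmogorov's inequality shows that their centered partial sums are uniformly $o_{\mathbb P}(a_n)$. This proves the functional limit with the centering $t\mu_n$, where $\mu_n=N(\mathbb EF_m-\mathbb E\Delta_1)$.

Finally, apply (2.8) between the scales $m$ and $n$, with $p=3/2$ if $d=6$ and $p=2$ if $d\ge7$. By (A.1), $F_n-\mathbb EF_n$ differs from the centered sum of the block costs by $o_{\mathbb P}(a_n)$. We have just shown the same for $F_n-\mu_n$. Hence $\mu_n=\mathbb EF_n+o(a_n)$, and the theorem follows. ∎

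## References

[1] A. Adhikari and I. Okada. Phase transition on the fluctuation of the structure of random walk ranges. arXiv:2602.07304.

[2] A. Adhikari, I. Okada and D. Shiraishi. Graph distance and effective resistance of the random walk trace in four and five dimensions. arXiv:2608.23135.

[3] A. Asselah, B. Schapira and P. Sousi. Capacity of the range of random walk on $\mathbb Z^4$. *Ann. Probab.* 47 (2019).

[4] B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36 (1965).

[5] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

[6] B. V. Gnedenko and A. N. Kolmogorov. *Limit Distributions for Sums of Independent Random Variables*. Addison-Wesley, 1954.

[7] O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.

[8] G. F. Lawler. *Intersections of Random Walks*. Birkhäuser, 1991.

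[9] G. F. Lawler. Escape probabilities for slowly recurrent sets. *Probab. Theory Related Fields* 94 (1992), 91–117.

[10] G. F. Lawler. The logarithmic correction for loop-erased walk in four dimensions. *J. Fourier Anal. Appl.*, special issue (1995).

[11] G. F. Lawler, X. Sun and W. Wu. Four-dimensional loop-erased random walk. *Ann. Probab.* 47 (2019), 3866–3910. Numbering follows arXiv:1608.02987.

[12] D. Shiraishi and S. Watanabe. Graph distance and effective resistance of the four-dimensional random walk trace. arXiv:2602.17076.
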